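# Minimax Estimation of Entropy and Power Sums: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the minimax squared error for estimating the entropy of a distribution on $S$ symbols from $n\gtrsim S/\ln S$ samples has order $S^2/(n\ln n)^2+(\ln S)^2/n$, and that this rate is attained without knowing $S$. The same proof gives the rates of Jiao, Venkat, Han and Weissman for the power sums $\sum_i p_i^\alpha$. The estimator is one explicit series, applied in the same way to rare and frequent symbols. The lower bound comes from taking a divided difference of the bias of an arbitrary estimator, one symbol at a time. Neither direction uses best polynomial approximation, a concentration inequality, or a bound on the distance between mixtures.

## I. Introduction and main results

Suppose that independent samples are drawn from an unknown distribution $P=(p_1,\dots,p_S)$, and that we wish to estimate its entropy or one of its power sums,
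$$H(P)=-\sum_i p_i\ln p_i,\qquad F_\alpha(P)=\sum_i p_i^\alpha .$$
Jiao, Venkat, Han and Weissman [1] determined the minimax rates for these problems. Wu and Yang [2] independently treated entropy, and the entropy lower bound in [1] is quoted from their paper. In both works, the upper and the lower bounds rest on best polynomial approximation.

This paper reproves Theorems 1–4 of [1] by elementary means. It has three parts: (i) a closed-form estimator whose risk is bounded by one integral; (ii) a lower bound that involves only the bias; (iii) a common treatment of entropy and power sums.

For the last part, fix $0<\alpha<2$ and put
$$\phi(p)=p\int_p^1 s^{\alpha-2}\,ds,\quad \phi(0)=0,\qquad G(P)=\sum_i\phi(p_i).$$
Then $H=G$ when $\alpha=1$, and $F_\alpha=1+(1-\alpha)G$ otherwise. It therefore suffices to estimate the Tsallis entropy $G$. Direct calculation gives
$$0\le\phi\le1,\qquad \phi''(p)=-\alpha p^{\alpha-2},\qquad \phi(uv)=u^\alpha\phi(v)+v\phi(u).\tag{1}$$
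We also write
$$V=\int_{1/S}^1 s^{\alpha-2}\,ds=\int_1^S t^{-\alpha}\,dt\ \ge\ \tfrac12 .$$
Thus $V\asymp S^{1-\alpha}$ for $\alpha<1$, $V=\ln S$ for $\alpha=1$, and $V\asymp1$ for $\alpha>1$.

*Notation.* Throughout, $S,n\ge2$ are integers, and $\mathcal M_S$ is the set of probability vectors of length $S$. The sample size $M$ equals $n$ in the Multinomial model and is $\mathsf{Poi}(n)$ in the Poisson model. Symbol $i$ occurs $N_i$ times, so in the Poisson model the $N_i\sim\mathsf{Poi}(np_i)$ are independent. We write $(N)_k=N(N-1)\cdots(N-k+1)$. Constants in $\lesssim$ and $\asymp$ depend only on $\alpha$, on the parameter $\epsilon$ below, and on the constants in the hypotheses.

### A. Our estimators

Let $0<\epsilon\le1$ and $T=\epsilon n\ln n$. Define
$$\hat G=\frac1c\sum_{k\ge2}\frac{(-1)^{k-1}\,T^{k-\alpha}}{(k-\alpha)\,(k!)^2}\ \sum_i\left(\frac{(N_i)_k}{n^k}-\frac{N_i}{n}\right).\tag{2}$$
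The constant $c>0$, specified in Section III, depends only on $\alpha$ and equals $1$ for entropy. We take $\hat H=\hat G$ when $\alpha=1$, and $\hat F_\alpha=1+(1-\alpha)\hat G$ otherwise. Unseen symbols contribute zero, so (2) does not depend on $S$.

### B. Main results

For a functional $F$, let
$$R(F)=\inf_{\hat F}\sup_{P\in\mathcal M_S}\mathbb E_P\big(\hat F-F(P)\big)^2 .$$
The following rates hold in both sampling models.

**Theorem 1.** *If $n\gtrsim S/\ln S$, then*
$$R(H)\asymp\frac{S^2}{(n\ln n)^2}+\frac{(\ln S)^2}{n}.$$
*In the Poisson model, $\hat H$ with $\epsilon=1/4$ attains this rate.*

**Theorem 2.** *Let $0<\alpha<1$ and $n\gtrsim S^{1/\alpha}/\ln S$.*

1. *If $\alpha\le1/2$ and $S\ge n^\delta$ for a fixed $\delta\in(0,1]$, then*
$$R(F_\alpha)\asymp\frac{S^2}{(n\ln n)^{2\alpha}}.$$
2. *If $\alpha>1/2$, then*
$$R(F_\alpha)\asymp\frac{S^2}{(n\ln n)^{2\alpha}}+\frac{S^{2-2\alpha}}{n}.$$

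*In the Poisson model, $\hat F_\alpha$ attains these rates with $\epsilon=\delta/2$ and $\epsilon=(2\alpha-1)/4$, respectively.*

**Theorem 3.** *Let $1<\alpha<2$. For all $S$ and $n$,*
$$R(F_\alpha)\asymp\frac{\min\{S,n\ln n\}^2}{(n\ln n)^{2\alpha}}+\frac1n .$$
*In the Poisson model, $\hat F_\alpha$ with $\epsilon=(2\alpha-1)/4$ attains this rate.*

### C. Discussion of main results

Theorems 1 and 2 are Theorems 1 and 2 of [1]. The condition $S\ge n^\delta$ is the condition $\ln n\lesssim\ln S$ of that paper, where the tuning constant must also be small in terms of $\delta$.

For $1<\alpha<3/2$, Theorem 3 bounds the risk by $O\big((n\ln n)^{-2(\alpha-1)}\big)$ uniformly in $S$, and shows that this is sharp once $S\gtrsim n\ln n$. These two statements are Theorems 3 and 4 of [1].

Our contribution is the proof. Table I compares its ingredients with those of earlier arguments.

| Task | Earlier proofs | This paper |
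|---|---|---|
| Rare versus frequent symbols | Pilot sample, threshold, two estimators [1], [2], [12], [14] | No distinction |
| Bias | Best approximation rates and Taylor corrections [1], [2] | Tail of one integral |
| Variance | Coefficient bounds and Poisson tails [1], [2] | An exact identity and Cauchy's estimate |
| Making probabilities sum to one | Approximate probability vectors [1], [2], or an overflow event [14] | Stick breaking |
| Concluding the lower bound | Concentration of the functional and distance between mixtures [1], [2], [14] | Telescoping the bias |

*Table I. Ingredients of the proofs.*

## II. Motivation, methodology, and related work

### A. Motivation

In the Poisson model, an entire function $g$ of moderate growth has an unbiased estimator with variance
$$\sum_{j\ge1}\frac{(p/n)^j}{j!}\,g^{(j)}(p)^2 .$$
The Bessel function $g(p)=J_0(2\sqrt{tp})$ suits this formula, because $|p^{j/2}g^{(j)}(p)|\le t^{j/2}$. Its variance is at most $e^{t/n}-1$ whether $p$ is small or large, and this is a small power of $n$ for $t\le T$. Up to affine terms, $\phi$ is a superposition of these functions with weight $t^{-1-\alpha}$. Discarding $t>T$ costs a bias of $O(T^{-\alpha})$ per symbol.

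For the converse, the mean of a bounded estimator is a smooth function of $P$, while $\phi$ is singular at zero. A divided difference of order $\ln n$, with its first nodes at scale $1/(n\ln n)$, nearly annihilates the mean but still detects $\phi$. Each symbol then adds a fixed amount to the oscillation of the bias.

### B. Related work

Paninski [3] interpreted bias as an approximation error, and Valiant and Valiant [4] found the sample complexity $S/\ln S$ for entropy. Unbiased estimation of an approximant, and the use of moment-matching priors, go back to Lepski, Nemirovski and Spokoiny [5] and Cai and Low [6] in Gaussian models. Fukuchi and Sakuma [7] extended the method of [1], [2] to general additive functionals.

Bessel functions arise in the smoothed Good–Toulmin estimator of Orlitsky, Suresh and Wu [8]. That smoothing was developed for other properties by Hao, Orlitsky, Suresh and Wu [9] and by Hao and Li [10]. The variance formula above is the classical Parseval identity for Charlier polynomials. Related computations appear in [11], and Adibi and Krysta [12] state it in this form for polynomials. For von Neumann entropy, Chen, Gao and Wang [13] use an explicit Chebyshev approximant with bounds on all its derivatives.

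The closest work to our lower bound is Wang's [14] on Rényi entropy. He builds moment-matching measures from divided-difference weights at the squares and a few additional nodes; Lee and Jo [15] use a similar construction. The measures in Lemma 4 are a variant of Wang's, and we claim no novelty for them. Stick breaking is classical and is used for Bayesian entropy estimation in [16]. Changing one coordinate at a time is Lindeberg's replacement argument.

To our knowledge, the estimator (2) and the reduction to a bias computation in Section IV-B are new.

### C. Remaining content

Section III proves the upper bounds and Section IV the lower bounds. All lemmas are proved in the appendices.

## III. Estimator construction and analysis

### A. Estimator construction

The following scaling identity is used in both directions of the proof.

**Lemma 1.** *Let $f\in C^2[0,\infty)$ be bounded, with $f'(0)=1$ and $0\le f(t)\le t$. There is a constant $c_f>0$, equal to $1$ when $\alpha=1$, such that*
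$$\int_0^\infty\big(f(tp)-pf(t)\big)\,t^{-1-\alpha}\,dt=c_f\,\phi(p),\qquad 0\le p\le1.$$

For the estimator we apply it to
$$\psi(t)=1-J_0(2\sqrt t)=\sum_{k\ge1}\frac{(-1)^{k-1}t^k}{(k!)^2},$$
and we set $c=c_\psi$ in (2). The next lemma is all that we need to know about $\psi$.

**Lemma 2.** *For $s>0$ and $j\ge1$,*
$$0\le\psi(s)\le\min\{2,s\},\qquad |\psi^{(j)}(s)|\le\min\{1,s^{-j/2}\}.$$

Define
$$Y_t=\sum_{k\ge2}\frac{(-1)^{k-1}t^k}{(k!)^2}\sum_i\left(\frac{(N_i)_k}{n^k}-\frac{N_i}{n}\right).$$
Termwise integration shows that $c\,\hat G=\int_0^T Y_t\,t^{-1-\alpha}\,dt$.

### B. Estimator analysis

**Lemma 3.** *In the Poisson model,*
$$\mathbb EY_t=\sum_i\big(\psi(tp_i)-p_i\psi(t)\big),\qquad |\mathbb EY_t|\le\min\{2S,t\},$$
*and*
$$\mathsf{Var}(Y_t)\le\begin{cases}4t^4/n,& 0\le t\le1,\\[2pt] 10\,(t/n)\,e^{t/n}\min\{S,t\},& t\ge1.\end{cases}$$

Put $\bar S=S$ if $\alpha\le1$, and $\bar S=\min\{S,n\ln n\}$ if $\alpha>1$. In either case, $\min\{S,t\}\le\bar S$ for $t\le T$.

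**Proposition 1.** *In the Poisson model, for every $P\in\mathcal M_S$,*
$$\mathbb E\big(\hat G-G(P)\big)^2\lesssim\frac{\bar S^2}{(n\ln n)^{2\alpha}}+\frac{V^2}{n}+\frac{\bar S}{n^{2\alpha-\epsilon}}.\tag{3}$$

*Proof.* By Lemmas 1 and 3, $c\,G(P)=\int_0^\infty\mathbb EY_t\,t^{-1-\alpha}\,dt$. Minkowski's integral inequality gives
$$c\,\|\hat G-G(P)\|_{L^2}\le\int_T^\infty|\mathbb EY_t|\,t^{-1-\alpha}\,dt+\int_0^T\sqrt{\mathsf{Var}(Y_t)}\;t^{-1-\alpha}\,dt .$$
The first integral is at most $2S/(\alpha T^\alpha)$. If $\alpha>1$, it is also at most $T^{1-\alpha}/(\alpha-1)$. Hence it is $\lesssim\bar S/(n\ln n)^\alpha$.

Split the second integral into three ranges, each intersected with $[0,T]$.

1. The range $t\le1$ contributes $\lesssim n^{-1/2}\lesssim V/\sqrt n$, since $\alpha<2$.

2. The range $1\le t\le n$ contributes $\lesssim n^{-1/2}I$, where
$$I=\int_1^n\sqrt{\min\{S,t\}}\;t^{-1/2-\alpha}\,dt .$$
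If $\alpha>1/2$, then $I\le V+S^{1-\alpha}/(\alpha-\frac12)\lesssim V$. If $\alpha\le1/2$, then $I\le\sqrt S\,n^{1/2-\alpha}\ln n$, so the contribution is $\lesssim\sqrt S\,n^{\epsilon/2-\alpha}$.

3. The range $n\le t\le T$ contributes
$$\lesssim\sqrt{\bar S}\;n^{-1-\alpha}\int_0^Te^{t/(2n)}\,dt\le2\sqrt{\bar S}\;n^{\epsilon/2-\alpha}.$$

Adding these bounds and squaring proves (3). ∎

The upper bounds in Theorems 1–3 follow. If $\alpha>1/2$, our choice of $\epsilon$ is smaller than $\alpha-\frac12$, so
$$\frac{\bar S}{n^{2\alpha-\epsilon}}\lesssim\frac{\bar S}{(n\ln n)^\alpha}\cdot\frac V{\sqrt n}.$$
The last term of (3) is thus absorbed by the first two. If $\alpha\le1/2$, $S\ge n^\delta$ and $\epsilon=\delta/2$, the second and third terms are both $\lesssim S^2n^{-2\alpha-\alpha\delta}$. They are therefore absorbed by the first.

In the Multinomial model, draw $M'\sim\mathsf{Poi}(n)$ conditioned on $M'\le n$, and apply (2) to the first $M'$ samples. The resulting risk is at most the Poisson risk divided by $\mathbb P(\mathsf{Poi}(n)\le n)$. This probability is positive and tends to $1/2$, so it is bounded below. Averaging over $M'$ removes the randomization without increasing the risk.

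## IV. Minimax lower bounds

The arguments in this section apply to both models at once.

### A. The variance term

**Proposition 2.** *For all $S$ and $n$, $R(G)\gtrsim V^2/n$.*

*Proof.* We use Le Cam's two-point method [17]. Let
$$P_\theta=\Big(1-\theta,\frac\theta{S-1},\dots,\frac\theta{S-1}\Big).$$
For $0<\theta\le1/4$, (1) gives
$$\frac{d}{d\theta}G(P_\theta)=\alpha\int_{\theta/(S-1)}^{1-\theta}s^{\alpha-2}\,ds\ge\alpha\int_{1/(2S)}^{1/2}s^{\alpha-2}\,ds=\alpha2^{1-\alpha}V.$$
Take $\theta_0=1/8$ and $\theta_1=\theta_0+1/(8\sqrt n)$. The corresponding values of $G$ satisfy $G_1-G_0\gtrsim V/\sqrt n$.

We have $\chi^2(P_{\theta_1}\|P_{\theta_0})=1/(7n)$. Under $\theta_0$, the likelihood ratio of the whole sample therefore has second moment $\mathbb E(1+\frac1{7n})^M\le e^{1/7}$. For an estimator $\tilde G$ with maximum risk $\rho$, the Cauchy–Schwarz inequality yields
$$G_1-G_0\le\mathbb E_{\theta_1}|\tilde G-G_1|+\mathbb E_{\theta_1}|\tilde G-G_0|\le(1+e^{1/14})\sqrt\rho .\qquad∎$$

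### B. The bias term

**Lemma 4.** *There are constants $A,b>0$, depending only on $\alpha$, with the following property. For every even $K\ge4$ and $0<h\le K^{-2}$, there are finitely supported probability measures $\mu_0,\mu_1$ on $[0,1)$, with means at most $Ah$, such that $Dg=\int g\,d(\mu_1-\mu_0)$ satisfies:*

*(a) For every $g\in C^K[0,1)$, there is $\xi\in[0,1)$ with $Dg=\kappa\,g^{(K)}(\xi)$. Here $0<\kappa\le(Kh)^K$, and $\kappa$ does not depend on $g$.*

*(b) $D\phi\le-bh^\alpha$.*

**Proposition 3.** *For all $S$ and $n$,*
$$R(G)\gtrsim\frac{\min\{S,n\ln n\}^2}{(n\ln n)^{2\alpha}}.$$

*Proof.* For bounded $n$ this follows from Proposition 2, so assume that $n$ is large. Set
$$K=2\lceil2\ln n\rceil,\qquad h=\frac1{2enK},\qquad m=\min\Big\{S-1,\Big\lfloor\frac1{2Ah}\Big\rfloor\Big\}.$$
Then $h\le K^{-2}$ and $m\asymp\min\{S,n\ln n\}$. Since $(m+1)e^{-K}\lesssim n^{-3}\ln n$ and $h^\alpha\ge h^2$, we also have
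$$(m+1)e^{-K}\le bh^\alpha/8.\tag{4}$$

For $x\in[0,1]^m$, let $u_i=\prod_{l<i}(1-x_l)$ and
$$P(x)=(u_1x_1,\ \dots,\ u_mx_m,\ u_{m+1},\ 0,\dots,0)\in\mathcal M_S .$$
Let $\tilde G$ be any estimator. On this family $0\le G\le m+1$, so after truncation we may assume that $0\le\tilde G\le m+1$. Write the mean and bias of $\tilde G$ as
$$Q(x)=\mathbb E_{P(x)}\tilde G,\qquad \beta(x)=Q(x)-G(P(x)).$$
Let $D_i$ denote $D$ acting on $x_i$, with the other coordinates fixed.

*Step 1: the mean.* Given $M$, the mean of $\tilde G$ is
$$\sum_{\sigma\in\{1,\dots,S\}^M}\tilde G(\sigma)\prod_{a=1}^Mp_{\sigma_a}(x).$$
The vector $P(x)$ is affine in $x_i$, so $\sum_l|\partial p_l/\partial x_i|\le2$. By the product rule, the $K$th derivative of this sum in $x_i$ is at most $(M)_K\,2^K(m+1)$ in absolute value. In both models $\mathbb E(M)_K\le n^K$. Lemma 4(a) and (4) give
$$|D_iQ|\le(2nKh)^K(m+1)=e^{-K}(m+1)\le bh^\alpha/8.\tag{5}$$

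*Step 2: the functional.* The probabilities $p_l$ with $l<i$ do not depend on $x_i$. Those with $l>i$ have the form $v_l(1-x_i)$, where $v_l\ge0$ does not depend on $x_i$. By (1),
$$G(P(x))=u_i^\alpha\,\phi(x_i)+\Big(\sum_{l>i}v_l^\alpha\Big)\phi(1-x_i)+(\text{an affine function of }x_i).$$
By Lemma 4(a), $D$ annihilates affine functions. The function $z\mapsto\phi(1-z)$ has second derivative $-\alpha(1-z)^{\alpha-2}$, so its $K$th derivative is negative on $[0,1)$. Thus $D$ is negative on this function, and Lemma 4(b) gives
$$D_i\,G(P(x))\le-bh^\alpha u_i^\alpha.\tag{6}$$

*Step 3: telescoping.* Let $\pi_i=\mu_1^{\otimes i}\otimes\mu_0^{\otimes(m-i)}$. Since $u_i\ge1-\sum_{l<i}x_l$, we have $\mathbb E_{\pi_i}u_i\ge1-mAh\ge1/2$. Hence $\mathbb E_{\pi_i}u_i^\alpha\ge\mathbb E_{\pi_i}u_i^2\ge1/4$. By (5) and (6),
$$\mathbb E_{\pi_i}\beta-\mathbb E_{\pi_{i-1}}\beta=\mathbb E_{\pi_i}D_i\beta\ge bh^\alpha\Big(\frac14-\frac18\Big)=\frac{bh^\alpha}8 .$$
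Summing over $i=1,\dots,m$ shows that $|\beta(x)|\ge mbh^\alpha/16$ for some $x$. The risk at $P(x)$ is at least $\beta(x)^2$, and $h\asymp1/(n\ln n)$. ∎

In Theorems 1 and 2 we have $n\gtrsim S/\ln S$. This implies $\ln S\lesssim\ln n$ and hence $\min\{S,n\ln n\}\asymp S$. Propositions 2 and 3 now give the lower bounds in all three theorems.

## V. Conclusions

The effective sample size $n\ln n$ identified in [1] has a direct explanation in each direction. An unbiased estimate of $J_0(2\sqrt{tp})$ has variance at most $e^{t/n}-1$, which allows $t$ of order $n\ln n$. Conversely, a divided difference of order $\ln n$ at scale $1/(n\ln n)$ separates $\phi$ from the mean of every bounded estimator.

We have not optimized constants or studied the numerical evaluation of the alternating series (2).

## Appendix A. An auxiliary lemma

**Lemma 5.** *Let $N\sim\mathsf{Poi}(np)$, and let $g(p)=\sum_ka_kp^k$ have real coefficients with $|a_k|\le C\tau^k/k!$ for some $C,\tau\ge0$. Then $\hat g=\sum_ka_k(N)_k/n^k$ satisfies*
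$$\mathbb E\hat g=g(p),\qquad \mathsf{Var}(\hat g)=\sum_{j\ge1}\frac{(p/n)^j}{j!}\,g^{(j)}(p)^2 .$$

*Proof.* For $g(p)=e^{up}$ we have $\hat g=(1+u/n)^N$, whose mean is $e^{up}$. Moreover,
$$\mathbb E\Big[\Big(1+\frac un\Big)^N\Big(1+\frac vn\Big)^N\Big]=e^{(u+v)p+uvp/n}=\sum_{j\ge0}\frac{(p/n)^j}{j!}\,(u^je^{up})(v^je^{vp}).$$
Comparing coefficients of powers of $u$ and $v$ shows that, for monomials $g_1,g_2$,
$$\mathbb E\hat g_1=g_1(p),\qquad \mathbb E[\hat g_1\hat g_2]=\sum_{j\ge0}\frac{(p/n)^j}{j!}\,g_1^{(j)}(p)\,g_2^{(j)}(p).$$
All terms here are nonnegative. The case $u=v=\tau$ therefore provides a summable majorant, and the identities extend by linearity to $g_1=g_2=g$. Subtracting the term $j=0$ gives the variance. ∎

## Appendix B. Proofs of the main lemmas

### A. Proof of Lemma 1

The integrand is $O(t^{1-\alpha})$ at zero and $O(t^{-1-\alpha})$ at infinity, so the integral converges. The case $p=0$ is trivial.

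If $\alpha<1$, integrate the two terms separately and rescale the first. The result is $(p^\alpha-p)\int_0^\infty f(t)t^{-1-\alpha}dt$, so
$$c_f=(1-\alpha)\int_0^\infty f(t)\,t^{-1-\alpha}\,dt>0 .$$

If $\alpha>1$, replacing $f(t)$ by $f(t)-t$ leaves the integrand unchanged. The same calculation gives
$$c_f=(\alpha-1)\int_0^\infty\big(t-f(t)\big)\,t^{-1-\alpha}\,dt>0 .$$

If $\alpha=1$, the integral over $[\eta,\infty)$ equals $p\int_{\eta p}^\eta f(t)t^{-2}dt$. This tends to $p\ln(1/p)$ as $\eta\downarrow0$. ∎

### B. Proof of Lemma 2

Let $B=1-\psi$. For $j\ge0$,
$$(-1)^jB^{(j)}(s)=\sum_{k\ge0}\frac{(-s)^k}{k!\,(k+j)!}.$$
This is the coefficient of $z^j$ in the Laurent series of $e^{z-s/z}$. On the circle $|z|=\sqrt s$ that function has modulus one, so Cauchy's estimate gives $|B^{(j)}(s)|\le s^{-j/2}$.

For $s\le1$ the series alternates with decreasing terms, so $|B^{(j)}(s)|\le1$. This proves the derivative bounds. Finally, $|B|\le1$ gives $0\le\psi\le2$, and $|\psi'|\le1$ gives $\psi(s)\le s$. ∎

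### C. Proof of Lemma 3

Apply Lemma 5 to each $N_i$, with
$$g(p)=\psi(tp)-p\psi(t)=\sum_{k\ge2}\frac{(-1)^{k-1}t^k}{(k!)^2}\,(p^k-p).$$
This gives the formula for $\mathbb EY_t$. By Lemma 2, both $\sum_i\psi(tp_i)$ and $\psi(t)$ lie in $[0,\min\{2S,t\}]$, which bounds their difference.

Write $r=t/n$ and $s_i=tp_i$. By Lemma 5 and independence,
$$\mathsf{Var}(Y_t)=\sum_i\bigg[\frac{p_i}n\big(t\psi'(s_i)-\psi(t)\big)^2+\sum_{j\ge2}\frac{r^j}{j!}\,s_i^j\,\psi^{(j)}(s_i)^2\bigg].$$

Suppose that $t\le1$. Since $\psi'(0)=1$ and $|\psi''|\le1$, we have $|t\psi'(s_i)-\psi(t)|\le\frac32t^2$. The inner sum is at most $(rs_i)^2\le t^4p_i/n$. Summing over $i$ gives $\mathsf{Var}(Y_t)\le4t^4/n$.

Suppose that $t\ge1$. The first term in the bracket is at most $2rs_i\psi'(s_i)^2+8p_i/n$. Lemma 2 gives $s^j\psi^{(j)}(s)^2\le\min\{1,s\}$ for every $j\ge1$. Therefore
$$\mathsf{Var}(Y_t)\le2(e^r-1)\sum_i\min\{1,s_i\}+\frac8n\le10\,re^r\min\{S,t\}.\qquad∎$$

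### D. Proof of Lemma 4

Recall that the divided difference of $g$ at distinct nodes $z_0,\dots,z_K$ is
$$\sum_j\frac{g(z_j)}{\prod_{l\ne j}(z_j-z_l)}.$$
For $g\in C^K$, Rolle's theorem shows that it equals $g^{(K)}(\xi)/K!$ for some $\xi$ between the extreme nodes. For $g(z)=1/(z+s)$, partial fractions show that it equals $(-1)^K/\prod_j(z_j+s)$.

Let $L=K-2$ and $\Omega=\{2,3\}\cup\{1^2,2^2,\dots,L^2\}$. Take the $K+1$ nodes $0$ and $hy$, $y\in\Omega$, which lie in $[0,1)$. Let $\Lambda g$ be the divided difference at these nodes multiplied by $\prod_{y\in\Omega}hy=6(L!)^2h^K$. Since $K$ is even,
$$\Lambda g=g(0)+\sum_{y\in\Omega}w_y\,g(hy),\qquad w_y=\prod_{z\in\Omega\setminus\{y\}}\frac z{y-z}.$$

*The measures.* Factoring the differences of squares gives
$$|w_{j^2}|=\frac{2(L!)^2}{(L-j)!\,(L+j)!}\cdot\frac6{(j^2-2)(j^2-3)}\le\frac{12}{(j^2-2)(j^2-3)}.$$
Also, $|w_2|$ and $|w_3|$ are at most $3\prod_{j\ge2}(1-3/j^2)^{-1}<\infty$. Hence
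$$\sum_{y\in\Omega}y\,|w_y|\le A$$
for an absolute constant $A$.

Since $\Lambda$ annihilates constants, its positive and negative parts have the same mass $Z$. The weight at zero gives $Z\ge1$, and the negative part gives $Z\le A$. Let $\mu_1$ and $\mu_0$ be the positive and negative parts divided by $Z$. Their means are at most $Ah$, and $D=\Lambda/Z$.

*Property (a).* This holds with
$$\kappa=\frac{6(L!)^2h^K}{(L+2)!\,Z}\le L!\,h^K\le(Kh)^K .$$

*Property (b).* Lemma 1 with $f(t)=t/(1+t)$ reads
$$c_f\,\phi(x)=\int_0^\infty\Big(1-\frac1{1+tx}-\frac{tx}{1+t}\Big)\,t^{-1-\alpha}\,dt .$$
Apply $\Lambda$ in the variable $x$. It annihilates the two affine terms, leaving
$$-c_f\,\Lambda\phi=\int_0^\infty\prod_{y\in\Omega}\frac{thy}{1+thy}\;t^{-1-\alpha}\,dt .$$
For $t\ge1/h$, the product is at least $\exp\big(-\sum_{y\in\Omega}1/y\big)\ge e^{-3}$. The integral is therefore at least $e^{-3}h^\alpha/\alpha$, and (b) holds with $b=e^{-3}/(\alpha c_fA)$. ∎

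## References

[1] J. Jiao, K. Venkat, Y. Han, and T. Weissman, "Minimax estimation of functionals of discrete distributions," *IEEE Trans. Inf. Theory*, vol. 61, 2015. arXiv:1406.6956.

[2] Y. Wu and P. Yang, "Minimax rates of entropy estimation on large alphabets via best polynomial approximation," *IEEE Trans. Inf. Theory*, vol. 62, 2016. arXiv:1407.0381.

[3] L. Paninski, "Estimation of entropy and mutual information," *Neural Computation*, vol. 15, 2003.

[4] G. Valiant and P. Valiant, "Estimating the unseen: An $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs," *Proc. STOC*, 2011.

[5] O. Lepski, A. Nemirovski, and V. Spokoiny, "On estimation of the $L_r$ norm of a regression function," *Probab. Theory Related Fields*, vol. 113, 1999.

[6] T. T. Cai and M. G. Low, "Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional," *Ann. Statist.*, vol. 39, 2011.

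[7] K. Fukuchi and J. Sakuma, "Minimax optimal additive functional estimation with discrete distribution," arXiv:1812.00001, 2018.

[8] A. Orlitsky, A. T. Suresh, and Y. Wu, "Optimal prediction of the number of unseen species," *Proc. Natl. Acad. Sci. USA*, vol. 113, 2016.

[9] Y. Hao, A. Orlitsky, A. T. Suresh, and Y. Wu, "Data amplification: A unified and competitive approach to property estimation," *Proc. NeurIPS*, 2018. arXiv:1904.00070.

[10] Y. Hao and P. Li, "Bessel smoothing and multi-distribution property estimation," *Proc. COLT*, PMLR 125, pp. 1817–1876, 2020.

[11] J. Jiao, Y. Han, and T. Weissman, "Minimax estimation of the $L_1$ distance," arXiv:1705.00807, 2017.

[12] A. Adibi and P. Krysta, "Optimal Rényi and logarithmic additive functional entropy estimation," arXiv:2610.28999, 2026.

[13] Z. Chen, M. Gao, and Q. Wang, "Optimal von Neumann entropy estimation," arXiv:2608.11151, 2026.

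[14] Q. Wang, "Settling the sample complexity of Rényi entropy estimation," arXiv:2610.10389, 2026.

[15] G. J. Lee and S. Jo, "Fidelity estimation to a known quantum state is nearly quadratic in the smaller rank," arXiv:2608.01770, 2026.

[16] E. Archer, I. M. Park, and J. Pillow, "Bayesian entropy estimation for countable discrete distributions," arXiv:1302.0328, 2013.

[17] A. B. Tsybakov, *Introduction to Nonparametric Estimation*. Springer, 2009.
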